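\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\title{Merging Valid Cuts for Exact Price Discovery\\ in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every combinatorial auction has a Walrasian equilibrium once valid cuts of its winner determination problem are priced as artificial items. We show that an iterative auction can generate such items, and that clearing prices are essentially as easy to find as to write down. Suppose that some clearing prices have an $L$-bit description, in any fixed language, and leave the bidders demanding $D$ bundles in total. Our auction finds an efficient allocation and an exact equilibrium in a number of rounds that is linear in $L+D$ and polynomial in the number of bidders and the length of one bid. Valuations are arbitrary. If the language is anonymous, so are all posted prices. If it can express a minimum-revenue core outcome, the auction can end in a price-match equilibrium. Linear dependence on both $L$ and $D$ is necessary. Auctions that only adjust the prices of a given catalog of cuts can need exponentially more rounds, even when one cut from the catalog clears the market.
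\end{abstract}

\section{Introduction}

In a combinatorial auction (CA), bidders have values for exponentially many bundles of indivisible items. An iterative CA avoids asking for all of them. It posts prices, collects a few bids in response, and repeats until it holds an allocation together with clearing prices that prove the allocation efficient. Linear prices on the items for sale are easy to search for but may fail to exist. Personalized bundle prices always exist but form a space of exponential dimension.

Day and Lubin (2025) connect these extremes by treating valid cuts of the winner determination problem as \emph{artificial items}. Linear prices on natural and artificial items then support every core outcome as an \emph{artificial Walrasian equilibrium} (AWE), and a few cuts suffice in their examples. Their cuts are computed from the complete set of sealed bids, and they close by asking for an auction that generates cuts as the rounds proceed. The difficulty is that the auctioneer does not know which cuts matter until it has seen the relevant bids, and it needs good prices to elicit those bids.

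Nisan and Segal (2006) showed that any procedure that finds an efficient allocation must reveal clearing prices. The length of their description is therefore a lower bound on communication. We prove a converse, which holds one instance at a time. Let there be $I$ bidders and $J$ item types, and let one bid take $b$ bits. Suppose that some equilibrium has an $L$-bit description, and that the bidders demand $D$ nonempty bundles in total at that equilibrium. Our auction finds an efficient allocation and an exact AWE in
\begin{equation}\label{eq:main}
O\bigl(I(I+J)\,(L+D+Ib)\bigr)
\end{equation}
rounds, with one bid per bidder in each round (Theorem~\ref{thm:main}). The language of the description is arbitrary, and the valuations need have no short description at all. A similar bound holds for every profile of valuations, in comparison with prices that only nearly clear (Theorem~\ref{thm:universal}).

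The auction also preserves economic properties of the prices it competes with. If the language charges all bidders the same amount for the same bundle of natural items, then so does every posted price list. If the language contains a minimum-revenue core (MRC) outcome, then the auction can end with MRC payments, and so at a \emph{price-match equilibrium} (PME) in the sense of Day and Lubin.

The main tool is a way to \emph{merge} many candidate price systems into one. The merged artificial item is an order statistic of averages of the candidates. It remains a valid cut, and any bid that contradicts it contradicts a fixed fraction of the candidates. Linear combinations cannot do this. We give a catalog of $N$ cuts on which every deterministic auction that prices the catalog linearly needs $\Omega(N)$ rounds, while ours needs $O(\log N)$ (Theorem~\ref{thm:linear}). We also show that no protocol can improve on the linear dependence of (\ref{eq:main}) on $L$ or on $D$.

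For an application, consider a regulator who expects that a few dozen clique or odd-hole licenses would clear a spectrum market, but who cannot tell which of exponentially many they are. A supplementary sealed-bid round leaves each bidder to guess which packages will matter. Our auction elicits a set of bids that provably contains an efficient allocation, and the size of that set grows only with the logarithm of the number of candidate licenses.

\section{Background and Related Literature}

Pricing the cuts of an integer program goes back to Gomory and Baumol (1960). Bikhchandani and Mamer (1997) characterize when natural item prices clear a CA, and Bikhchandani and Ostroy (2002) do the same for anonymous and personalized bundle prices. We take the notions of AWE and PME from Day and Lubin (2025), and MRC payments from Day and Raghavan (2007).

When the priced items are few and known in advance, the ellipsoid method solves the linear relaxation with polynomially many demand queries (Nisan and Segal 2006, Blumrosen and Nisan 2010). Bundle-price auctions apply to all valuations but may take exponentially many rounds (Parkes 1999, Ausubel and Milgrom 2002). Lahaie (2011) introduced polynomial prices as a middle course. Abernethy et al.\ (2016) bound the rate at which subgradient auctions approach clearing prices, with bounds that worsen as the price space grows. Closest in purpose to our work, Lahaie and Lubin (2025) add monomials to the prices as the need for them is detected, and obtain strong experimental results. To our knowledge, no earlier auction reaches an exact equilibrium in a number of rounds polynomial in the number of price terms that the instance actually needs.

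A second literature learns the valuations. Lahaie and Parkes (2004) find efficient allocations with a number of queries polynomial in the size of the valuations' representations. Blum et al.\ (2004) show that elicitation can be easier than learning, and Brero et al.\ (2019) and Soumalias et al.\ (2024) develop practical auctions based on machine learning. Our bound depends on the size of the prices, which can be exponentially smaller than that of the valuations.

Nisan and Segal (2005) exhibit a domain on which a short protocol finds efficient allocations but demand queries need exponentially many rounds. Section~\ref{sec:compare} shows that such a gap can arise only from ties in demand, and never from finding the prices. General conversions of certificates into protocols (Aho et al.\ 1983) need short certificates on all inputs, and they do not yield auctions.

Our method draws on learning theory. Eliminating a fraction of the hypotheses with each counterexample is the halving algorithm (Littlestone 1988), used for distributed learning by Balcan et al.\ (2012). The reweighting that handles ties follows Littlestone and Warmuth (1994), and sampling hypotheses with an NP oracle follows Bshouty et al.\ (1996). What is new here is an aggregation rule that respects the joint supply constraint, keeps natural item prices linear, and preserves anonymity and revenue. It rests on the partition theorem of Tverberg (1966).

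\section{Model Preliminaries}

A seller offers $c_j\ge1$ copies of each of $J$ item types to bidders $\cI=\{1,\dots,I\}$, where $I\ge2$. The set of bundles is $\cA=\{a\in\mathbb Z^J:0\le a\le c\}$. Bidder $i$ has quasilinear utility and a private valuation $v_i:\cA\to\{0,\dots,M\}$, where $M\ge1$ and $v_i(0)=0$. Our upper bounds do not need monotonicity, and the valuations in our lower bounds are monotone. A \emph{bid} names a bidder, a bundle and an amount, so it takes
\[
b=\lceil\log(I\,|\cA|\,(M+1))\rceil
\]
bits. Here $\log$ is to base 2. Note that $J\le b$. Proofs that do not appear in the text are in the appendices.

\subsection{Winner Determination and Valid Cuts}

An \emph{allocation} is a list of bundles $x=(x_1,\dots,x_I)$ with $\sum_ix_i\le c$, and its value is $v(x)=\sum_iv_i(x_i)$. Let $w(C)$ be the largest value of an allocation to the coalition $C\subseteq\cI$, and let $w=w(\cI)$. An allocation of value $w$ is \emph{efficient}.

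A \emph{valid cut}, or artificial item, has integer coefficients $\alpha_i(a)\ge0$ with $\alpha_i(0)=0$ and an integer supply $\alpha_0\ge1$, such that $\sum_i\alpha_i(x_i)\le\alpha_0$ for every allocation. Bidder $i$ must buy $\alpha_i(a)$ copies of it along with bundle $a$. An AWE consists of an allocation and nonnegative item prices such that each bidder receives a bundle of maximum surplus and every positively priced item, natural or artificial, sells out.

\subsection{Price Systems and Equilibrium}

It is convenient to add up the charges for all artificial items.

\begin{definition}
A \emph{price system} $P=(p,\phi,\phi_0)$ consists of natural item prices $p$, artificial charges $\phi_i(a)$ and an amount $\phi_0$, all nonnegative and rational, such that $\phi_i(0)=0$ and
\begin{equation}\label{eq:valid}
\sum_i\phi_i(x_i)\le\phi_0\qquad\text{for every allocation }x.
\end{equation}
It is \emph{anonymous} if $\phi_i$ does not depend on $i$.
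\end{definition}

Any rationally priced collection of cuts gives a price system. Conversely, clearing denominators turns a nonzero $(\phi,\phi_0)$ into one priced cut. The bundle prices, the value of supply and the surpluses at $P$ are
\[
\pi_i(a)=pa+\phi_i(a),\qquad R(P)=pc+\phi_0,\qquad u_i(P)=\max_{a\in\cA}\bigl(v_i(a)-\pi_i(a)\bigr).
\]
Every allocation satisfies
\begin{equation}\label{eq:dual}
v(x)\le\sum_i\bigl(\pi_i(x_i)+u_i(P)\bigr)\le R(P)+\sum_iu_i(P).
\end{equation}
The first inequality is tight exactly when every bidder demands her bundle, and the second exactly when all priced items sell out. So the \emph{gap} $g(P)=R(P)+\sum_iu_i(P)-w$ is nonnegative, and it is zero exactly when $P$ supports the efficient allocations as AWEs. In that case we call $P$ an \emph{equilibrium}.

This covers every competitive equilibrium in rational bundle prices $\pi$ with $\pi_i(0)=0$, that is, prices at which some allocation maximizes both the bidders' surpluses and the seller's revenue. Take $p=0$, $\phi=\max\{\pi,0\}$, and $\phi_0$ equal to the revenue. Then (\ref{eq:valid}) holds because the seller may withhold negatively priced bundles. No surplus rises, so the gap is zero, and no demand set grows.

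\begin{definition}
Let $D(P)$ be the number of pairs $(i,a)$ with $a\ne0$ and $v_i(a)-\pi_i(a)\ge u_i(P)-g(P)$.
\end{definition}

At an equilibrium, $D(P)$ counts the demanded nonempty bundles. It is at most $I$ if no bidder is indifferent between two best bundles.

\subsection{Rounds of Bidding}

Each bidder starts with a bid of zero on the empty bundle. In a \emph{round}, the auctioneer posts a price system. Each bidder then bids her value on a bundle of greatest surplus among those on which she has not yet bid, if any remain. She may break ties arbitrarily. This amounts to one demand query, with earlier bundles removed from the menu, and one value query. All bids stay in force as XOR bids. After a round at $P$, the auctioneer knows every $u_i(P)$.

\section{Merging Valid Cuts}

The auctioneer will keep a pool of hypotheses about the equilibrium.

\begin{definition}
A \emph{record} is a price system $P$ together with conjectured surpluses $s\in\mathbb Q^I$. Its \emph{ceilings} are $e_i(a)=\pi_i(a)+s_i$. Its \emph{summary} is $(p,\phi_0,s)\in\mathbb Q^{I+J+1}$, and its \emph{total} is $R(P)+\sum_is_i$. A bid \emph{refutes} the record if it exceeds the corresponding ceiling. The record is \emph{sound} if no truthful bid can refute it, that is, if $s\ge u(P)$.
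\end{definition}

The total is a linear function of the summary. By (\ref{eq:dual}), a sound record has total at least $w$. If its total equals $w$, then $P$ is an equilibrium and $s=u(P)$.

\subsection{Motivation and Examples}

Testing records one at a time is too slow, so we would like one round to test many of them.

\begin{example}
Two bidders compete for four copies of one item. Consider three valid cuts, each with supply 8, unit price and conjectured surpluses of zero. The table lists their coefficients for one to four copies.
\[
\begin{array}{c|cccc|cccc}
 &\multicolumn{4}{c|}{\text{Bidder 1}}&\multicolumn{4}{c}{\text{Bidder 2}}\\ \hline
\text{Cut 1}&1&4&6&8&2&4&7&8\\
\text{Cut 2}&2&3&6&8&2&5&6&8\\
\text{Cut 3}&2&4&5&8&3&4&6&8\\ \hline
\text{Median}&2&4&6&8&2&4&6&8
\end{array}
\]
\end{example}

The average of these cuts charges bidder 1 an amount $5/3$ for one copy. A bid of 2 refutes the average, but it refutes only one of the three cuts. Any bid that refutes the median refutes at least two. The median is also valid, although it is not a convex combination of the three cuts.

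\begin{example}
Three bidders each want a different item. Consider the valid cuts with supply 2 and coefficients $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ on these three bids. Their median $(1,1,1)$ is not valid.
\end{example}

With more bidders we therefore need a lower quantile. There is a second difficulty. Records disagree about surpluses and natural item prices, and a quantile of their ceilings would mix these with the artificial charges. The result need not be anonymous, even if every record is. We avoid this by first averaging the records in groups that have the same mean summary.

\subsection{The Merged Record}

Tverberg's theorem states that any multiset of at least $(G-1)(d+1)+1$ points in $\mathbb R^d$ can be partitioned into $G$ groups whose convex hulls have a common point. Put
\[
\delta=\frac1{I(I+J+2)}.
\]

\begin{lemma}\label{lem:merge}
Every nonempty finite multiset of records has a \emph{merged record}, with ceilings $\hat e$, such that:
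\begin{enumerate}
\item[(a)] its summary is a convex combination of their summaries;
\item[(b)] for every $i$ and $a$, at least a $\delta$ fraction of them have $e_i(a)\le\hat e_i(a)$;
\item[(c)] it is anonymous if all of them are.
\end{enumerate}
\end{lemma}

\begin{proof}
Let there be $n$ records, and put $G=\lceil n/(I+J+2)\rceil$. Tverberg's theorem splits the records into $G$ groups whose summaries have a common convex combination $(\hat p,\hat\phi_0,\hat s)$. The weights solve a rational linear system, so we may take them rational. Let $\phi^h$ be the corresponding combination of the artificial charges in group $h$. Each $(\phi^h,\hat\phi_0)$ satisfies (\ref{eq:valid}). Define
\[
\hat\phi_i(a)=\text{the }\lceil G/I\rceil\text{-th smallest of }\phi^1_i(a),\dots,\phi^G_i(a).
\]

Fix an allocation $x$. For each bidder, fewer than $G/I$ groups have $\phi^h_i(x_i)<\hat\phi_i(x_i)$. So some group $h$ has $\phi_i^h(x_i)\ge\hat\phi_i(x_i)$ for all $i$, and
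\[
\sum_i\hat\phi_i(x_i)\le\sum_i\phi_i^h(x_i)\le\hat\phi_0.
\]
Thus $(\hat p,\hat\phi,\hat\phi_0)$ is a price system, and with $\hat s$ it satisfies (a) and (c).

For (b), at least $G/I\ge\delta n$ groups have $\hat pa+\phi_i^h(a)+\hat s_i\le\hat e_i(a)$. The left side is a convex combination of the ceilings $e_i(a)$ in group $h$. Each such group therefore has a member with $e_i(a)\le\hat e_i(a)$.
\end{proof}

Records with positive rational weights are merged by repeating them in proportion to their weights.

\section{Generating Cuts for AWE and PME, Round by Round}

A \emph{language} $\cL$ is any finite set of price systems. The auctioneer chooses a language and a convex function $f$ of the summary, which it would like to be small at the final equilibrium. Examples are the revenue $pc+\phi_0$ and the artificial revenue $\phi_0$. The \emph{key} of a record is the pair $(\text{total},f(\text{summary}))$, ordered lexicographically.

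The \emph{initial records} are the pairs $(P,s)$ in which $P\in\cL$ and each $s_i$ equals $z-\pi_i(a)$ for some $a\in\cA$ and $z\in\{0,\dots,M\}$. There are at most $|\cL|2^{Ib}$ of them, and they include $(P,u(P))$ for every $P\in\cL$.

\medskip
\noindent\textbf{Algorithm 1 (Merging auction).}

\smallskip
\noindent\emph{Price phase.} Start with a pool of all initial records. While the pool is nonempty:
\begin{enumerate}
\item Merge the half of the pool, rounded up, that has the smallest keys. Post the merged prices and collect bids.
\item If some bid, new or old, refutes the merged record, delete every record that this bid refutes.
\item Otherwise store the merged record, and delete every record whose key is at least its key.
\end{enumerate}
\emph{Allocation phase.} Let $(\hat P,\hat s)$ be the last stored record and $\omega$ its total. Refill the pool with the initial records of total $\omega$, each with weight 1. Until the bids contain an allocation of value $\omega$:
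\begin{enumerate}\setcounter{enumi}{3}
\item Delete all refuted records and merge the rest by weight. Post the merged prices and collect bids.
\item Choose a new bid that is at least its ceiling in this merged record. Halve the weight of every record whose corresponding ceiling is at most that bid.
\end{enumerate}
Return the allocation and $\hat P$.

\subsection{Cuts for AWE}

\begin{theorem}\label{thm:main}
Suppose that $\cL$ contains an equilibrium. Then Algorithm 1 returns an efficient allocation and an equilibrium $\hat P$. For every equilibrium $P\in\cL$, the number of rounds is at most
\[
3I(I+J+2)\bigl(\log|\cL|+Ib+D(P)\bigr),
\]
and $f$ is no larger at $(\hat P,u(\hat P))$ than at $(P,u(P))$. If all members of $\cL$ are anonymous, then so are all posted price systems, including $\hat P$.
\end{theorem}

Because only $\log|\cL|$ appears, the language can list every way of choosing and pricing a few terms from an enormous collection.

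\begin{corollary}\label{cor:sparse}
Suppose that either
\begin{enumerate}
\item[(a)] the natural items and some $k$ cuts from a known catalog of $N$ support an AWE; or
\item[(b)] some competitive equilibrium has bundle prices that are a linear combination of $k$ functions from a known dictionary of $N$ rational functions of $(i,a)$ that vanish at $a=0$.
\end{enumerate}
Let $D$ be the least number of demanded nonempty bundles among such equilibria. With a suitable language, Algorithm 1 finds an efficient allocation and an exact AWE in a number of rounds polynomial in $I$, $b$, $k$ and $\log N$, and linear in $D$. If the cuts or functions are anonymous, so are all posted prices.
\end{corollary}

The bound does not depend on the size of the cut coefficients. Part (b) covers polynomial prices on $J$ unique items with $k$ unknown monomials of arbitrary degree, for which $\log N\le J$. The term $D$ is large only at degenerate instances:

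\begin{proposition}\label{prop:generic}
Let $n=I+J+k$. Suppose that the values $v_i(a)$, $a\ne0$, are independent and take no single value with probability above $\gamma$. Then the probability that case (a) holds with $D>n$ is at most $\gamma N^k(I|\cA|+n)^{n+1}$.
\end{proposition}

Polynomially many random low-order bits in each value thus make this event negligible.

The auctioneer need not know in advance how long a description to allow. Nor does any short description have to clear the market exactly.

\begin{theorem}\label{thm:universal}
Fix any scheme that names price systems by binary strings, and let $|P|$ be the length of the shortest name of $P$. There is an auction that, for every profile of valuations, finds an efficient allocation and an exact AWE in
\[
O\Bigl(I(I+J)\min_P\bigl\{|P|+b\,(I+D(P))\bigr\}\Bigr)
\]
rounds. The minimum is over all named price systems, whether or not they are equilibria.
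\end{theorem}

\subsection{Cuts for MRC and PME}

Write $s(C)=\sum_{i\in C}s_i$. Surpluses $s\ge0$ with revenue $R=w-s(\cI)$ are in the \emph{core} if $R+s(C)\ge w(C)$ for all $C\subseteq\cI$. They are MRC if they minimize $R$ over the core. An AWE is a PME if, for each bidder, some allocation without her raises the same revenue at the same prices and charges nobody more than her value. Day and Lubin (2025) show that an equilibrium with MRC payments is a PME. Their result carries over to the iterative auction as follows.

\begin{corollary}\label{cor:pme}
Let $f$ be the revenue. If $\cL$ contains an equilibrium with MRC payments, then Algorithm 1 returns a PME with MRC payments.
\end{corollary}

\begin{proof}
Every equilibrium is in the core, by the argument for (\ref{eq:dual}) applied to a coalition. So $\hat P$ is MRC by Theorem~\ref{thm:main}. For each $i$, some core constraint with $i\notin C$ is tight, since otherwise we could raise $\hat s_i$ and lower the revenue. An optimal allocation $y$ for that coalition satisfies
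\[
w(C)=\sum_{h\in C}v_h(y_h)\le\sum_{h\in C}\bigl(\hat\pi_h(y_h)+\hat s_h\bigr)\le R(\hat P)+\hat s(C)=w(C).
\]
Hence $y$ raises $R(\hat P)$, and each $h\in C$ pays $v_h(y_h)-\hat s_h\le v_h(y_h)$.
\end{proof}

\section{Comparison to Linear Auctions and General Protocols}\label{sec:compare}

Algorithm 1 posts artificial items that lie outside its language. Call an auction \emph{linear} on a catalog if it only posts natural item prices and nonnegative prices on cuts from the catalog. Its update rule is unrestricted, so subgradient methods and cutting-plane methods over the catalog are included.

\begin{theorem}\label{thm:linear}
For every $N\ge2$ there are a catalog of $N$ cuts and $N$ profiles, with $I=2$, $J=1$ and $b=O(\log N)$, such that each profile is cleared by one catalog cut with no ties in demand. Algorithm 1 finds the efficient allocation in $O(\log N)$ rounds. Every deterministic linear auction that finds it on all these profiles needs more than $(N-2)/3$ rounds on one of them.
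\end{theorem}

We next compare with communication protocols, whose messages need not be prices or bids.

\begin{proposition}\label{prop:tight}
Let $J$ be even and $n\le\binom{J}{J/2}$. There is a set of two-bidder profiles, with $b=O(J)$, on which every protocol, even a bounded-error randomized one, needs $\Omega(n)$ bits to find the efficient allocation. One language with $|\cL|=1$ clears all of them with $D\le n+1$. Another, with $\log|\cL|\le2n$, clears all of them with $D=2$.
\end{proposition}

Every auction thus needs $\Omega(n/J)$ rounds on these profiles, so the linear dependence on each of $D$ and $\log|\cL|$ is necessary. The proof is the following example, a variant of the disjointness construction of Nisan and Segal (2006).

\begin{example}
Fix distinct bundles $S_1,\dots,S_n$, each containing half of $J$ unique items, and sets $X,Y\subseteq\{1,\dots,n\}$ with $|X\cap Y|=1$. Both bidders value each item at 2. Bidder 1 has a bonus of 2 on exactly the bundles $S_t$ with $t\in X$. Bidder 2 has a bonus of 2 on exactly the complements of the $S_t$ with $t\in Y$.
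\end{example}

One allocation has value $2J+4$, and it identifies $X\cap Y$. All others have value at most $2J+2$. A natural price of $2+4/J$ per item is an equilibrium with $D=|X|+|Y|\le n+1$. For the second language, take one cut per profile at unit price. Its supply is $2J+2$, and its coefficients are the values, less 1 on each of the two efficient bundles. A protocol that finds the allocation, cut off at its worst-case length and followed by a check of its output, distinguishes $|X\cap Y|=1$ from $X\cap Y=\emptyset$. This takes $\Omega(n)$ bits (Razborov 1992).

In the other direction, a short protocol yields a small language. For a domain $\cV=\cV_1\times\dots\times\cV_I$, define a perturbed domain as follows. Let $B=|\cA|^I$. Choose linear functions $\tau_i$ so that $\sum_i\tau_i(x_i)$ is the mixed-radix number in $\{0,\dots,B-1\}$ whose digits are the entries of $x$. Let $\cV^+$ consist of the profiles $(Bv_i+\tau_i)_i$ with $v\in\cV$.

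\begin{corollary}\label{cor:protocol}
If a deterministic $\ell$-bit protocol finds efficient allocations on $\cV$, then the price phase, with a suitable language, finds $w$ and equilibrium prices on $\cV$ in $O(I(I+J)(\ell+Ib))$ rounds. If such a protocol exists for $\cV^+$, then the price phase, run with known per-unit discounts, finds efficient allocations on $\cV$ in $O(I(I+J)(\ell+I^2b))$ rounds.
\end{corollary}

Neither bound involves $D$. In particular, for exact efficiency, the exponential gap of Nisan and Segal (2005) cannot occur on a class that is closed under scaling and adding additive valuations and has a deterministic protocol polynomial in $I$ and $b$.

\section{Computing the Posted Prices}

The pool is exponentially large, but it need not be listed. Call a language \emph{explicit} if its members have $L$-bit names, and a polynomial-time algorithm recognizes the names and computes $p$, $\phi_0$ and any $\phi_i(a)$ from a name. A name may include evidence of validity, such as the multipliers of Chv\'atal--Gomory cuts. Since winner determination is already NP-hard, we give the auctioneer an integer programming solver, modeled as an NP oracle.

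\begin{theorem}\label{thm:compute}
Let $\cL$ be explicit and contain an equilibrium, let $f$ be computable in polynomial time, and let $0<\eta<1$. Algorithm 1 has a randomized implementation with an NP oracle in which round $t$ takes expected time polynomial in $I$, $b$, $L$, $t$ and $\log(1/\eta)$. Each posted price system has a description of polynomial size, from which prices can be computed and validity checked in polynomial time. The output always has the properties in Theorem~\ref{thm:main}. With probability at least $1-\eta$, the number of rounds is at most twice the bound stated there, with $L$ in place of $\log|\cL|$.
\end{theorem}

\section{Conclusions and Future Directions}

Our results support two conclusions:
\begin{itemize}
\item Apart from ties in demand, the number of bids needed for exact efficiency is governed by the length of the shortest clearing prices, however complex the valuations are.
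\item An auction can attain this bound while keeping prices anonymous or payments minimal in the core, but it may have to create artificial items outside the catalog it searches.
\end{itemize}

Several things are not achieved here. Prices can fall as well as rise. The final artificial item is checkable, but it may be harder to interpret than the cuts it came from. The allocations that witness a price match exist in the true valuations and need not appear among the bids. We can minimize artificial revenue relative to the language, but we do not compute Day and Lubin's minimally artificial PME, whose objective sums over all bids. Finally, we assume straightforward bidding. Running the auction once more without each bidder yields Vickrey payments, but equilibrium bidding under MRC payments is a separate question. It would also be useful to learn how few sampled records suffice in practice.

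\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abernethy J, Lahaie S, Telgarsky M (2016) Rate of price discovery in iterative combinatorial auctions. \emph{Proc. ACM EC}. arXiv:1511.06017.

Aho AV, Ullman JD, Yannakakis M (1983) On notions of information transfer in VLSI circuits. \emph{Proc. STOC}.

Ausubel LM, Milgrom P (2002) Ascending auctions with package bidding. \emph{Frontiers Theoret. Econom.} 1(1).

Balcan MF, Blum A, Fine S, Mansour Y (2012) Distributed learning, communication complexity and privacy. \emph{Proc. COLT}.

Bellare M, Goldreich O, Petrank E (2000) Uniform generation of NP-witnesses using an NP-oracle. \emph{Inform. Comput.} 163(2).

Bikhchandani S, Mamer JW (1997) Competitive equilibrium in an exchange economy with indivisibilities. \emph{J. Econom. Theory} 74(2).

Bikhchandani S, Ostroy JM (2002) The package assignment model. \emph{J. Econom. Theory} 107(2).

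Blum A, Jackson J, Sandholm T, Zinkevich M (2004) Preference elicitation and query learning. \emph{J. Machine Learning Res.} 5.

Blumrosen L, Nisan N (2010) On the computational power of demand queries. \emph{SIAM J. Comput.} 39(4).

Brero G, Lahaie S, Seuken S (2019) Fast iterative combinatorial auctions via Bayesian learning. \emph{Proc. AAAI}.

Bshouty NH, Cleve R, Gavald\`a R, Kannan S, Tamon C (1996) Oracles and queries that are sufficient for exact learning. \emph{J. Comput. System Sci.} 52(3).

Day R, Lubin B (2025) Pricing valid cuts for price-match equilibria. arXiv:2502.15893.

Day R, Raghavan S (2007) Fair payments for efficient allocations in public sector combinatorial auctions. \emph{Management Sci.} 53(9).

Gomory RE, Baumol WJ (1960) Integer programming and pricing. \emph{Econometrica} 28(3).

Lahaie S (2011) A kernel-based iterative combinatorial auction. \emph{Proc. AAAI}.

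Lahaie S, Lubin B (2025) Adaptive pricing in combinatorial auctions. \emph{Management Sci.} 71(10).

Lahaie S, Parkes DC (2004) Applying learning algorithms to preference elicitation. \emph{Proc. ACM EC}.

Littlestone N (1988) Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning} 2(4).

Littlestone N, Warmuth MK (1994) The weighted majority algorithm. \emph{Inform. Comput.} 108(2).

Massart P (1990) The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18(3).

Nisan N, Segal I (2005) Exponential communication inefficiency of demand queries. \emph{Proc. TARK}.

Nisan N, Segal I (2006) The communication requirements of efficient allocations and supporting prices. \emph{J. Econom. Theory} 129(1).

Parkes DC (1999) iBundle: An efficient ascending price bundle auction. \emph{Proc. ACM EC}.

Razborov AA (1992) On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.} 106(2).

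Soumalias E, Heiss J, Weissteiner J, Seuken S (2024) Prices, bids, values: One ML-powered combinatorial auction to rule them all. arXiv:2411.09355.

Tverberg H (1966) A generalization of Radon's theorem. \emph{J. London Math. Soc.} 41.

\endgroup

\appendix
\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_0=|\cL|2^{Ib}$. Fix an equilibrium $P\in\cL$ and call $(P,u(P))$ the \emph{true record}. It is an initial record, it is sound, and its total is $w$. The claim about anonymity follows from Lemma~\ref{lem:merge}(c).

\emph{Length of the price phase.} Consider a round with $n$ records in the pool. If a bid refutes the merged record, then by Lemma~\ref{lem:merge}(b) it refutes at least $\delta n/2$ records.

Otherwise, let $(\omega_0,f_0)$ be the largest key among the records merged. By Lemma~\ref{lem:merge}(a), the merged total is at most $\omega_0$. If it equals $\omega_0$, then every record with positive weight in the convex combination has total $\omega_0$, and so has $f\le f_0$. Convexity then gives $f\le f_0$ at the merged record. The merged key is therefore at most $(\omega_0,f_0)$, and Step 3 deletes at least half of the pool.

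In both cases the pool shrinks to at most $1-\delta/2$ of its size. The phase lasts at most $1+(2/\delta)\ln N_0$ rounds.

\emph{Outcome of the price phase.} After each round, every bidder has bid on a bundle of maximum surplus at the posted prices. So every stored record is sound. The stored keys decrease, because after Step 3 all keys in the pool are below the stored one, and merging never exceeds the largest key merged.

The true record is never refuted, so it is deleted in Step 3. The last stored key is therefore at most its key. Since a sound record has total at least $w$, we conclude that $\omega=w$, that $\hat P$ is an equilibrium with $\hat s=u(\hat P)$, and that the inequality for $f$ holds.

\emph{Step 5 is well defined.} The true record belongs to the refilled pool and is never deleted. Let $\tilde e$ be the merged ceilings in some round of the allocation phase. The merged record has total $w$.

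No bid from an earlier round refutes a member of the pool. By Lemma~\ref{lem:merge}(b), no such bid exceeds its ceiling in $\tilde e$. An efficient allocation $x$ satisfies
\[
\sum_i\bigl(v_i(x_i)-\tilde e_i(x_i)\bigr)\ge w-w=0.
\]
Terms for bundles bid on in earlier rounds are nonpositive. At least one $x_i$ was not bid on earlier, since the phase has not ended. Hence some such $x_i$ has a nonnegative term. Bidder $i$'s new bid maximizes $v_i(a)-\tilde e_i(a)$ among bundles not bid on earlier, so it is at least its ceiling.

\emph{Length of the allocation phase.} By Lemma~\ref{lem:merge}(b), Step 5 halves at least a $\delta$ fraction of the total weight. The true record is halved only when the chosen bid is on a bundle demanded at $P$. Chosen bids are new and nonempty, so this happens at most $D(P)$ times. After $T$ rounds,
\[
2^{-D(P)}\le N_0(1-\delta/2)^T,
\]
so $T\le(2/\delta)(\ln N_0+D(P)\ln2)$. The phase therefore ends, with an allocation of value $w$.

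The two phases together take at most $1+(\ln2/\delta)(4\log N_0+2D(P))$ rounds. This is at most $(3/\delta)(\log N_0+D(P))$, because $1/\delta\ge10$ and $\log N_0\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We first repair an arbitrary price system $P$ into an equilibrium. Call $(i,a)$ \emph{listed} if $a=0$ or the pair is counted by $D(P)$. Put
\[
\phi'_i(a)=
\begin{cases}
v_i(a)&\text{if $(i,a)$ is listed,}\\
\pi_i(a)+u_i(P)-g(P)&\text{otherwise.}
\end{cases}
\]
Then $\phi'_i(a)>v_i(a)$ for unlisted pairs, and $\phi'_i(a)\le\pi_i(a)+u_i(P)$ for all pairs. An allocation of listed pairs has charges summing to $v(x)\le w$. Any other allocation has charges summing to at most $R(P)+\sum_iu_i(P)-g(P)=w$. So $P'=(0,\phi',w)$ is an equilibrium with zero surpluses, and $D(P')=D(P)$.

Every demanded bundle is listed. Hence $P'$ is determined by the name of $P$, the $D(P)$ listed nonempty bids, and the integer $w\le IM$.

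Run stages $\ell=Ib,2Ib,4Ib,\dots$. Let $\cL_\ell$ contain every price system that results from this construction, starting from a name of length at most $\ell$, any list of at most $\ell/b$ bids, and any integer in $[0,IM]$ in place of $w$. Then $\log|\cL_\ell|\le2(\ell+1)+b\le3\ell$.

In stage $\ell$, run Algorithm 1 with $\cL_\ell$ and $f=0$ for at most $15I(I+J+2)\ell$ rounds. Abandon the stage if a step is undefined or the limit is exceeded. Bids from earlier stages remain in force, which does not affect the proof of Theorem~\ref{thm:main}.

A stage that finishes has a sound record and an allocation whose value equals its total. Its output is correct by (\ref{eq:dual}). By Theorem~\ref{thm:main}, a stage finishes whenever $\ell\ge\max\{|P|,bD(P)\}$. Summing the geometrically increasing limits proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\emph{The profiles.} Let $Q=N(N+1)$, and let the supply be $c=(N+1)Q$. For $j=1,\dots,N$ put
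\[
a_j=jQ,\qquad B_j=\{a:0<a<c,\ a\equiv j\pmod{N+1}\}.
\]
A \emph{block} is the set of integers strictly between two consecutive multiples of $Q$ in $[0,c]$. Each $a_j$ has a block on either side, and each block contains $N$ members of every $B_k$.

Let $G=3N$, $Z=Gc^2$, $q(a)=Ga(c-a)$ and $v^0(a)=2Za+q(a)$. Square brackets denote indicators. Profile $j$ is
\[
v_1^j(a)=v^0(a)+2[a=a_j]-G[a\in B_j],\qquad
v_2(a)=2Za+(Z-q(a))[0<a<c].
\]
Since $0\le q\le Z/4$, these valuations are increasing, and their values are polynomial in $N$.

The allocation $(a_j,c-a_j)$ has value $2Zc+Z+2$. As $q(a)=q(c-a)$, every other allocation of all $c$ copies has value at most $2Zc+Z$. An allocation of fewer copies has value at most $2Z(c-1)+Z/4+2+Z$, which is smaller still.

Cut $j$ has supply $2Zc+Z$. Its coefficients are the values in profile $j$, less 1 on each of the two efficient bundles. It is valid by the preceding bounds. At unit price it is an equilibrium for profile $j$, at which each bidder demands only her efficient bundle. Theorem~\ref{thm:main}, applied to these $N$ price systems, gives the upper bound.

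\emph{The adversary.} Against a linear auction, let bidder 2 answer truthfully and let bidder 1 answer according to $v^0$. Suppose that a natural price $p$ and cut prices $\lambda\ge0$ are posted, with $\Lambda=\sum_j\lambda_j$. Bidder 1's surplus under $v^0$ is
\[
\sigma(a)=\psi(a)-\sum_j\lambda_j[a=a_j]+G\sum_j\lambda_j[a\in B_j],
\qquad\psi(a)=(1-\Lambda)v^0(a)-pa.
\]
We claim that, for all but at most two $j$, some block next to $a_j$ satisfies
\begin{equation}\label{eq:block}
\psi(a)\ge\psi(a_j)+G\max\{1-\Lambda,0\}\qquad\text{for all $a$ in the block.}
\end{equation}
If $\Lambda\ge1$, then $\psi$ is convex, so it is at least $\psi(a_j)$ on one side of $a_j$. If $\Lambda<1$, then $\psi(a)$ is a constant minus $(1-\Lambda)G(a-z)^2$ for some real $z$. All but at most two $j$ have $|a_j-z|\ge Q$. On the block facing $z$ we then have $|a-z|\le|a_j-z|-1$, which gives (\ref{eq:block}).

Choose $k$ with $\lambda_k\ge\Lambda/N$. In each of the first $N$ rounds, the block in (\ref{eq:block}) contains some $a\in B_k$ on which bidder 1 has not yet bid. For this bundle,
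\[
\sigma(a)-\sigma(a_j)\ge G\bigl(\max\{1-\Lambda,0\}+\Lambda/N\bigr)\ge G/N=3.
\]
So the extra value of 2 in profile $j$ would not make $a_j$ her answer. Profile $j$ raises no other value. Her answer under $v^0$ is therefore also correct in profile $j$, unless it lies in $B_j\cup\{a_j\}$. These sets are disjoint, so each round excludes at most three profiles in all.

After at most $(N-2)/3$ rounds, two profiles with different efficient allocations remain consistent with every answer. The auction cannot yet have stopped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
Name an initial record by the name of its price system and one pair $(a,z)$ per bidder, and count records with the multiplicity of their names. Given the history, membership in the pool is decidable in polynomial time, and so is the number of times a weight has been halved. The oracle can thus test whether the pool is empty.

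With an NP oracle, one can sample uniformly, in expected polynomial time, from any nonempty set of fixed-length strings with a polynomial-time membership test (Bellare et al.\ 2000). To sample by weight in round $t$, append $t$ bits to each name, and require the first $h$ of them to be zero if the weight has been halved $h$ times.

In round $t$, draw $m$ independent records from the pool. Merge the better half of the sample in Step 1, or the whole sample in Step 4. Apply all deletions and halvings to the whole pool. The oracle finds a Tverberg partition, since one exists and a proposed partition can be checked by linear programming. It also solves winner determination on the bids.

The posted prices are described by the sampled names, the partition and the convex weights. This description has polynomial size, and it certifies validity by Lemma~\ref{lem:merge}. The correctness arguments for Theorem~\ref{thm:main} use only that the records merged belong to the pool, so they apply to every sample.

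To bound the number of rounds, consider two kinds of sets of records. The first are the at most $2^{b+1}$ sets $\{e_i(a)<z\}$ and $\{e_i(a)\le z\}$, one pair for each possible bid $(i,a,z)$. The second are the upper sets of the key order. By Hoeffding's inequality, a set of the first kind has a sample frequency more than $\delta/4$ from its share of the pool with probability at most $2e^{-m\delta^2/8}$. By the Dvoretzky--Kiefer--Wolfowitz inequality (Massart 1990), the same bound holds for all sets of the second kind simultaneously.

With $m=O(\delta^{-2}(b+\log(t/\eta)))$, all frequencies in round $t$ are accurate except with probability $\eta/(2t^2)$. These probabilities sum to less than $\eta$. When the frequencies are accurate, each round of the price phase deletes at least a $\delta/4$ fraction of the pool, and each round of the allocation phase halves at least a $\delta/2$ fraction of the weight. The counts in Theorem~\ref{thm:main} then hold with $\delta/2$ in place of $\delta$.
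\end{proof}

\section{Constructing Small Languages}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
In case (a), fix $k$ cuts that attain $D$, and consider the linear program
\begin{align*}
\min\quad&pc+\sum_h\lambda_h\alpha_0^h+\sum_is_i\\
\text{s.t.}\quad&pa+\sum_h\lambda_h\alpha_i^h(a)+s_i\ge v_i(a)\quad\forall i,a,\qquad p,\lambda\ge0.
\end{align*}
It has $n=I+J+k$ variables and optimal value $w$. Its optimal face $F$ is a polytope, consisting of the equilibria on these items.

A vertex of $F$ is determined by $n$ tight constraints, each of which is a bid or a sign constraint. The average of $\dim F+1\le n$ affinely independent vertices lies in the relative interior of $F$. There, only the constraints that are tight throughout $F$ are tight, so $D$ nonempty bundles are demanded.

Let $\cL$ contain every price system obtained by choosing $k$ cuts and averaging at most $n$ such basic solutions, over all possible bids. This language does not depend on $v$. It contains the equilibrium just described, and
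\[
\log|\cL|\le k\log N+n^2\log(2^b+n)+\log n.
\]

In case (b), discard linearly dependent functions among the $k$, and let $\pi$ be a linear combination of the rest. Minimize $R+\sum_is_i$ subject to $\pi_i(a)+s_i\ge v_i(a)$ for all $i,a$, and $\sum_i\pi_i(x_i)\le R$ for all allocations $x$. The optimal face is again a polytope, because $|\pi_i(a)|\le w$ on it. There are at most $I+k+1$ variables. Each constraint is a bid or an allocation, and so takes at most $Ib+1$ bits to specify.

Count averages of basic solutions as before. Keep those that satisfy the allocation constraints, and convert each to the price system $(0,\max\{\pi,0\},R)$. In both cases, Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
If $D>n$, then more than $n$ nonempty bundles are demanded at any vertex of $F$. One such pair $(i,a)$ lies outside a set of $n$ constraints that determines the vertex. There are at most $N^k(I|\cA|+n)^{n+1}$ choices of the cuts, the indices of those constraints, and the pair. For each choice, tightness requires $v_i(a)$ to equal a fixed function of the other values. This has probability at most $\gamma$.
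\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:protocol}]
We build the language as in Nisan and Segal (2006). The profiles that produce a given transcript form a product set $U_1\times\dots\times U_I$, on which the output $x$ is efficient. Put
\[
r_i(a)=\max_{v_i\in U_i}\bigl(v_i(a)-v_i(x_i)\bigr),\qquad\pi_i(a)=r_i(a)-r_i(0).
\]
Since $r_i(x_i)=0$, every $v_i\in U_i$ demands $x_i$ at $\pi_i$. For any allocation $y$, the maximizers in the $r_i(y_i)$ form a profile in the product set, so $\sum_ir_i(y_i)\le0$. Thus $x$ also maximizes revenue, and $\pi$ is a competitive equilibrium for every profile with this transcript. There are at most $2^\ell$ transcripts, so the bound on the price phase in the proof of Theorem~\ref{thm:main} gives the first claim.

For the second claim, run the price phase for $v^+=(Bv_i+\tau_i)_i$, whose bids have $O(Ib)$ bits. A round at prices $\pi_i$ for $v^+$ is simulated by posting $(\pi_i-\tau_i)/B$ to the actual bidders. The phase returns
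\[
\max_x\Bigl(Bv(x)+\sum_i\tau_i(x_i)\Bigr).
\]
The sum lies in $\{0,\dots,B-1\}$, so the maximizer is efficient for $v$. It can be read from the remainder of this number modulo $B$.
\end{proof}

\end{document}
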